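\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator*{\med}{median}

\title{In-Range Farthest Point Queries in High Dimensions\\
via k-d Trees on Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, an \emph{in-range farthest point} query specifies a
ball $B$ and a point $q$, and asks for the data point in $B$ that is farthest
from $q$. Huang and Xu (ICALP 2022) showed that if the distance may be
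approximated within a factor $1-\epsilon$ and the ball may be enlarged by a
factor $1+\gamma$, then such queries can be answered in
$\tilde O_{\epsilon,\gamma}(dn^{\rho})$ time with
$\tilde O_{\epsilon,\gamma}(dn^{1+\rho})$ space, for some
$\rho=\rho(\epsilon,\gamma)<1$. They obtained the same bounds for the minimum
enclosing ball of the points in $B$. We give a short, self-contained proof of
both theorems, and reduce the space to $O_{\epsilon,\gamma}(dn)$. The data
structure is a k-d tree on $O(\log n)$ random projections. A query assigns a
score to each leaf and scans the best leaves. Since the tree splits points by
rank, it serves all distance scales at once, and the analysis comes down to one
tail bound and one counting argument.
\end{abstract}

\section{Introduction}

A range-aggregate query asks for a summary of the part of a point set $P$ that
falls in a query range. We consider ranges that are balls in $\R^d$, where $d$
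may be large, and two summaries of $P\cap B$: its farthest point from a query
point $q$, and its minimum enclosing ball (MEB). The approximate versions below
were introduced by Huang and Xu~\cite{HX}.

We write $\ball(x,r)$ for the closed Euclidean ball with center $x$ and radius
$r$. If $B=\ball(o,r)$, then $B(y):=\ball(o,yr)$. The radius of the MEB of a
finite set $Q$ is $\Rad(Q)$.

\begin{definition}[Approximate in-range farthest point (AIFP)]
A point $p$ is an \emph{$(\epsilon,\gamma)$-AIFP} of $q$ in $B$ if it belongs to
a set $P'$ with $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$ such that
$\norm{p-q}\ge(1-\epsilon)\norm{p'-q}$ for all $p'\in P'$.
\end{definition}

One can always take $P'=(P\cap B)\cup\{p\}$. So the condition says that
$p\in P\cap B(1+\gamma)$ and that the inequality holds for all $p'\in P\cap B$.

\begin{definition}[Approximate MEB (AMEB)]
A ball is an \emph{$(\epsilon,\gamma)$-AMEB} of $P$ in $B$ if, for some set $P'$
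with $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$, it contains $P'$ and has
radius at most $(1+\epsilon)\Rad(P')$.
\end{definition}

As in~\cite{HX}, the answer NULL is also correct when $P\cap B=\emptyset$,
success probabilities refer to a query chosen independently of the
pre-processing, and real arithmetic and Gaussian sampling have unit cost. Our
results are the following. Let $\epsilon,\gamma>0$ and $0<\delta<1$, and put
$\xi:=\min\{\epsilon,\gamma,1\}$ and $L:=\lceil\log_2\delta^{-1}\rceil$.

\begin{theorem}\label{thm-aifp}
There is a constant $\rho=\rho(\epsilon,\gamma)\in(0,1)$ with the following
property. Any set $P$ of $n\ge2$ points in $\R^d$ can be pre-processed in
$O_{\epsilon,\gamma}(dnL\log^2n)$ time into a data structure of size
$O_{\epsilon,\gamma}(dnL)$. Given any ball $B$ and any $q\in\R^d$, the structure
runs in $O_{\epsilon,\gamma}(dn^{\rho}L)$ time and, with probability at least
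$1-\delta$, returns an $(\epsilon,\gamma)$-AIFP of $q$ in $B$.
\end{theorem}

\begin{theorem}\label{thm-ameb}
For a suitable $\rho=\rho(\epsilon,\gamma)\in(0,1)$, the same bounds on
pre-processing time, size, query time and success probability can be achieved for
finding an $(\epsilon,\gamma)$-AMEB of $P$ in any query ball $B$.
\end{theorem}

These statements imply the two main theorems of~\cite{HX}, which allow size and
pre-processing time $O_{\epsilon,\gamma}(dn^{1+\rho}L\,\mathrm{Polylog}(nd))$ and
query time $O_{\epsilon,\gamma}(dn^{\rho}L\,\mathrm{Polylog}(nd))$.

\medskip
\noindent\emph{Note: The theorems of~\cite{HX} assert $\rho<1$ without giving a
value. Our proof gives $1-\rho=\Theta(\xi^2/\log(2/\xi))$ with space linear in
$n$. Tracing the parameters of~\cite{HX} gives $1-\rho$ of order $\xi^2$, which
is better by a logarithmic factor, with space about $n^{1+\rho}$.}

\medskip
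\noindent\textbf{Our Method:}
The proof in~\cite{HX} starts from locality sensitive hashing~\cite{DIIM}, which
works at one distance scale. It builds a structure for the difference of two
balls of fixed radii, and then one for queries whose radius is known and whose
answer lies in a known distance range. Most of the remaining work goes into
removing these assumptions. That takes an aggregation tree, a range cover, a
merging of scales, a nearest neighbor structure, and a case analysis to find the
scale of each query.

We never fix a scale, so none of these parts is needed. We cut the projected
points into blocks of \emph{equal size}. An interval, whatever its length, can
partly overlap at most two such blocks. The query radius then enters only at
query time, and the unknown farthest distance enters only in the analysis. The
only outside facts used for Theorem~\ref{thm-aifp} are the inequalities of Markov
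and Hoeffding and the fact that a linear combination of independent normal
variables is normal.

\medskip
\noindent\textbf{Related Work:}
To our knowledge, \cite{HX} contains the only earlier proof of sublinear query
time for these two problems in high dimensions. Farthest point search without a
range is studied in~\cite{Ind03,PSSS,HM}, and planar MEB range queries
in~\cite{BKSSV,BKS}.

The closest work in technique is that of Anagnostopoulos, Emiris and
Psarros~\cite{AEP} on nearest neighbors. They project to so few dimensions that
some points are distorted, and compensate by checking a sublinear number of top
candidates. We take this idea from them. With linear space, they obtain the
exponent $1-\Theta(\epsilon^2/\log(1/\epsilon))$ for a fixed radius using a grid,
and $1-\Theta(\epsilon^2/\log\log n)$ for all radii using a BBD-tree. Avarikioti
et al.~\cite{AEPS} and Kalavas and Psarros~\cite{KP} follow a similar plan with
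short binary codes at a fixed radius. The latter handle far points as well as
near ones, and use partitions of low stabbing number for range counting.

The other ingredients are also known. Our tree is a k-d tree~\cite{Ben}, and
Lemma~\ref{lm-cross} is a variant of the classical count of the cells that meet
the boundary of a box~\cite{LW}. Chan~\cite{Chan} showed that modified k-d trees
give truly sublinear orthogonal range searching in $O(\log n)$ dimensions. Trees
that split random projections by rank appear in~\cite{DS}. Comparing distances by
a vote among random projections goes back to Kleinberg~\cite{Kle}, and estimating
a norm by their median to Indyk~\cite{Ind06}. What we add is the observation that
the k-d tree count, applied to median estimates, handles both distance conditions
of an AIFP query at every scale. The reduction from AMEB to AIFP follows the
outline in~\cite{HX}, which adapts the coreset algorithm of~\cite{BHI,BC}.

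\subsection{Overview of the Main Ideas}

Project the points onto $h=\Theta_\xi(\log n)$ suitably scaled Gaussian
directions, and fix a point $x$. For all but an $n^{-\Omega_\xi(1)}$ fraction of
the points $p$, in expectation, the median of the $h$ projected distances from
$p$ to $x$ is close to $\norm{p-x}$. Moreover, this stays true if a small
constant fraction of the $h$ values is changed arbitrarily.

Next, split $P$ into $b$ equal blocks along the first direction, split each block
along the second, and so on. This gives about $\sqrt n$ cells of about $\sqrt n$
points. Fix an interval in each direction. If $b$ is a large constant, then for
almost every cell and in most directions, the cell lies entirely inside or
entirely outside the interval. Such a cell behaves like a single point in the
median tests.

A query estimates, for each cell, how close it could be to the center of $B$ and
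how far it could be from $q$. Among the cells that could meet $B$, it scans those
that could be farthest. The cell of the true answer gets a high score. If it is
not scanned, then many cells score at least as high, and too few cells are
misleading to account for all of them.

\section{The Projection Tree}\label{sec-tree}

This section describes the data structure and proves the two properties that the
query algorithm relies on.

\medskip
\noindent\textbf{Parameters:}
Let $\lambda:=\sqrt{1+\xi}$. Let $Z$ be a normal random variable of mean zero,
scaled so that $\Pr[|Z|\le1]=1/2$. Let $\eta$ be the largest number such that
\begin{equation}\label{eq-gap}
\Pr[\,|Z|\le\lambda\,]\ge\tfrac12+2\eta
\qquad\text{and}\qquad
\Pr[\,|Z|\ge1/\lambda\,]\ge\tfrac12+2\eta .
\end{equation}
Then $0<\eta\le1/4$. Also $\eta=\Theta(\xi)$, because the density of $|Z|$ is
continuous and positive on $[1/\sqrt2,\sqrt2]$. Let $b:=\lceil15/\eta\rceil$, let
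$h$ be the least positive integer with $b^{2h}\ge n$, and set
\[
M:=b^h,\qquad \kappa:=e^{-2\eta^2h},\qquad \rho:=1-\frac{\eta^2}{\ln b}.
\]
These choices give $3/4<\rho<1$, $M^2\le b^2n$ and $\kappa M^2=M^{2\rho}$. We add
copies of one of its points to $P$ until $|P|=M^2$. Copies are counted as
separate elements, and they do not change the correct answers to any query.

\begin{algorithm}[ht]
\caption{Build-Tree$(P)$}\label{alg-build}
\textbf{Input:} A list $P$ of $M^2$ points in $\R^d$.\\
\textbf{Output:} A partition of $P$ into $M$ cells of $M$ points, with $h$
intervals for each cell.
\begin{enumerate}
\item Draw and store $g_1,\dots,g_h\in\R^d$, whose coordinates are independent
copies of $Z$.
\item Place $P$ at the root. For $i=1,\dots,h$ and each node of depth $i-1$, sort
the points $p$ of the node by $g_i\cdot p$, breaking ties arbitrarily. Cut the
sorted list into $b$ consecutive blocks of equal size. These are the children of
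the node.
\item Call the leaves \emph{cells}. For each cell $C$ and each $1\le i\le h$,
store the smallest closed interval $I_i(C)$ that contains $g_i\cdot p$ for every
point $p$ in the ancestor of $C$ at depth $i$. (At depth $h$ this is $C$ itself.)
\end{enumerate}
\end{algorithm}

In particular, $g_i\cdot p\in I_i(C)$ for all $p\in C$ and all $i$.

The first property concerns the projections. We call $p$ \emph{faithful to $x$}
if each of the two inequalities
\begin{equation}\label{eq-faithful}
|g_i\cdot(p-x)|\le\lambda\norm{p-x},
\qquad\qquad
|g_i\cdot(p-x)|\ge\norm{p-x}/\lambda
\end{equation}
holds for at least $(\frac12+\eta)h$ indices $i$. The two sets of indices may
differ.

\begin{lemma}\label{lm-faithful}
For fixed $p,x\in\R^d$, the probability that $p$ is not faithful to $x$ is at
most $2\kappa$.
\end{lemma}

\begin{proof}
The variables $g_i\cdot(p-x)$ are independent and distributed as $\norm{p-x}Z$.
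By~\eqref{eq-gap}, the number of indices satisfying a given inequality
in~\eqref{eq-faithful} has mean at least $(\frac12+2\eta)h$. Hoeffding's
inequality~\cite{Hoe} says that a sum of $h$ independent $\{0,1\}$-valued
variables falls below its mean by $\eta h$ or more with probability at most
$e^{-2\eta^2h}=\kappa$. Apply it to both inequalities.
\end{proof}

The second property concerns the cells, and holds for every choice of the $g_i$.
An interval $I$ \emph{crosses} an interval $J$ if it meets $J$ but is not
contained in $J$.

\begin{lemma}\label{lm-cross}
For any intervals $J_1,\dots,J_h\subseteq\R$, there are at most $\kappa M$ cells
$C$ such that $I_i(C)$ crosses $J_i$ for at least $\eta h$ indices $i$.
\end{lemma}

\begin{proof}
Consider a node of depth $i-1$. The intervals spanned by its $b$ children in
direction $g_i$ come in sorted order, each ending no later than the next begins.
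Among those that meet $J_i$, all but the first and the last lie between two
points of $J_i$, and so are contained in $J_i$. Hence at most two of them cross
$J_i$.

Choose a uniformly random cell $C$ by walking down from the root. Whatever the
first $i-1$ steps were, step $i$ produces a crossing with probability at most
$2/b$. Let $k:=\lceil\eta h\rceil$. By a union bound over sets of $k$ indices,
the probability of at least $k$ crossings is at most
\[
\binom hk\Bigl(\frac2b\Bigr)^k
\le\Bigl(\frac{2eh}{bk}\Bigr)^k
\le\Bigl(\frac{2e}{15}\Bigr)^k
\le e^{-k}\le e^{-\eta h}\le\kappa .\qedhere
\]
\end{proof}

\section{AIFP Query}\label{sec-aifp}

We now show that one tree answers an arbitrary AIFP query with probability at
least $1/2$, and deduce Theorem~\ref{thm-aifp}.

\subsection{The Query Scheme}

By the median of $h$ numbers we mean the $\lceil h/2\rceil$-th smallest. At least
$h/2$ of the numbers are at most the median, and at least $h/2$ are at least the
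median.

\begin{algorithm}[ht]
\caption{Query-Tree$(B,q)$}\label{alg-query}
\textbf{Input:} A ball $B=\ball(o,r)$ and a point $q\in\R^d$.\\
\textbf{Output:} A point of $P\cap B(1+\gamma)$, or NULL.
\begin{enumerate}
\item For each cell $C$, compute
\[
\near(C):=\med_{1\le i\le h}\ \min_{z\in I_i(C)}|z-g_i\cdot o|,
\qquad
\far(C):=\med_{1\le i\le h}\ \max_{z\in I_i(C)}|z-g_i\cdot q| .
\]
The \emph{score} of $C$ is $\far(C)$ if $\near(C)\le\lambda r$, and $-\infty$
otherwise.
\item Let $K:=\lceil18\kappa M\rceil$. Scan the $K$ cells of highest score,
breaking ties arbitrarily. If $K\ge M$, scan all cells.
\item Among the scanned points that lie in $B(1+\gamma)$, return one that is
farthest from $q$. If there are none, return NULL.
\end{enumerate}
\end{algorithm}

\subsection{The Analysis of the AIFP Algorithm}

\begin{lemma}\label{lm-query}
For any fixed query $(B,q)$, the answer of Algorithm~\ref{alg-query} is correct
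with probability at least $1/2$.
\end{lemma}

\begin{proof}
If $P\cap B=\emptyset$, every possible output is correct. Otherwise, fix a point
$p^*$ of $P\cap B$ farthest from $q$, and let $R:=\norm{p^*-q}$. It suffices to
show that some scanned point $p$ satisfies
\begin{equation}\label{eq-goal}
\norm{p-o}\le\lambda^2r\qquad\text{and}\qquad\norm{p-q}\ge R/\lambda^2,
\end{equation}
since $\lambda^2\le1+\gamma$ and $\lambda^{-2}\ge1-\epsilon$. If $K\ge M$, then
$p^*$ is such a point. So assume $K<M$, which implies $\kappa<1/18$.

\medskip
\noindent\textbf{Few cells are bad.}
Call a point \emph{faithful} if it is faithful to both $o$ and $q$. By
Lemma~\ref{lm-faithful}, each point fails to be faithful with probability at most
$4\kappa<1/4$. By Markov's inequality, the number of such points reaches
$16\kappa M^2$ with probability at most $1/4$. So with probability at least
$1/2$, the point $p^*$ is faithful and fewer than $16\kappa M^2$ points are not.
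We assume this from now on. Define the intervals
\[
J_i:=\{z:|z-g_i\cdot o|\le\lambda r\},\qquad
J_i':=\{z:|z-g_i\cdot q|<R/\lambda\},
\]
and call a cell $C$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $C$ contains no faithful point;
\item[(b)] $I_i(C)$ crosses $J_i$ for at least $\eta h$ indices;
\item[(c)] $I_i(C)$ crosses $J_i'$ for at least $\eta h$ indices.
\end{enumerate}
Each cell has $M$ points, so fewer than $16\kappa M$ cells satisfy (a). By
Lemma~\ref{lm-cross}, at most $2\kappa M$ satisfy (b) or (c). Hence fewer than
$K$ cells are bad.

\medskip
\noindent\textbf{The cell of $p^*$ scores at least $R/\lambda$.}
Let $C^*$ be this cell. As $p^*$ is faithful, more than $h/2$ indices satisfy
$|g_i\cdot(p^*-o)|\le\lambda r$, and more than $h/2$ satisfy
$|g_i\cdot(p^*-q)|\ge R/\lambda$. Since $g_i\cdot p^*\in I_i(C^*)$, we get
$\near(C^*)\le\lambda r$ and $\far(C^*)\ge R/\lambda$.

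If $C^*$ is scanned, then $p^*$ satisfies~\eqref{eq-goal}. Otherwise all $K$
scanned cells score at least $R/\lambda$, and one of them, say $C$, is not bad.
Let $p$ be a faithful point of $C$.

\medskip
\noindent\textbf{The point $p$ satisfies~\eqref{eq-goal}.}
Since $\near(C)\le\lambda r$, the interval $I_i(C)$ meets $J_i$ for at least
$h/2$ indices. As (b) fails, it is contained in $J_i$ for more than
$(\frac12-\eta)h$ indices. One of these is among the at least $(\frac12+\eta)h$
indices that satisfy the second inequality of~\eqref{eq-faithful} with $x=o$. For
that index,
\[
\norm{p-o}/\lambda\le|g_i\cdot(p-o)|\le\lambda r .
\]
Likewise, since $\far(C)\ge R/\lambda$, the interval $I_i(C)$ is not contained in
$J_i'$ for at least $h/2$ indices. As (c) fails, it is disjoint from $J_i'$ for
more than $(\frac12-\eta)h$ indices. One of these satisfies the first inequality
of~\eqref{eq-faithful} with $x=q$. For that index,
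\[
R/\lambda\le|g_i\cdot(p-q)|\le\lambda\norm{p-q}.
\]
These two bounds are~\eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-aifp}]
Build $L$ independent trees, query each, and return the answer farthest from $q$
(or NULL if all answers are NULL). Every returned point lies in $B(1+\gamma)$, so
the result is correct as soon as one tree answers correctly. By
Lemma~\ref{lm-query}, the failure probability is at most $2^{-L}\le\delta$. It
remains to bound the cost of one tree.

\medskip
\noindent\textbf{Pre-processing Time and Space.}
Each of the $h=O(\log M)$ levels takes $O(dM^2)$ time for projecting and
$O(M^2\log M)$ time for sorting. We store $M^2$ points, $h$ vectors and $Mh$
intervals. Since $M^2\le b^2n$, the time is $O_\xi(dn\log^2n)$ and the space is
$O_\xi(dn)$.

\medskip
\noindent\textbf{Query Time.}
Projecting $o$ and $q$ takes $O(dh)$ time, and computing and sorting the scores
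takes $O(M\log^2M)$ time. The scan examines at most
$KM\le18\kappa M^2+M=O(M^{2\rho})$ points, in $O(d)$ time each. Since $2\rho>1$,
the total is $O(dM^{2\rho})=O_\xi(dn^\rho)$.
\end{proof}

\section{MEB Range Aggregate Query}\label{sec-ameb}

To answer an AMEB query we grow a small set $Q$, repeatedly adding an AIFP of the
center of its MEB. We need the following standard lemma~\cite{BHI,BC}, whose
proof we include.

\begin{lemma}\label{lm-meb}
Let $Q\subset\R^d$ be finite and nonempty, with MEB $\ball(c,s)$, and let
$\alpha>0$. If $\norm{p-c}>(1+\alpha)s$, then
$\Rad(Q\cup\{p\})^2\ge(1+\alpha^2/4)s^2$. Moreover, $\ball(c,s)$ can be computed
in $O_{|Q|}(d)$ time.
\end{lemma}

\begin{proof}
Let $Q_0$ be the set of points of $Q$ at distance exactly $s$ from $c$. Then $c$
lies in the convex hull of $Q_0$. Otherwise some vector $u$ would satisfy
$u\cdot(y-c)>0$ for all $y\in Q_0$, and moving $c$ slightly in direction $u$
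would give a smaller enclosing ball. Write $c=\sum_{y\in Q_0}w_yy$ as a convex
combination.

Let $\ball(c',s')$ be the MEB of $Q\cup\{p\}$. Then
\[
s'^2\ge\sum_{y\in Q_0}w_y\norm{y-c'}^2=s^2+\norm{c-c'}^2 .
\]
This gives the bound if $\norm{c-c'}\ge\alpha s/2$. If not, then
$s'\ge\norm{p-c}-\norm{c-c'}>(1+\alpha/2)s$, which gives it too.

By Carath\'eodory's theorem, $c$ lies in the convex hull of an affinely
independent subset of $Q_0$. It is the unique point in the affine hull of that
subset that is equidistant from its members. So we can compute this point for
every affinely independent subset of $Q$ by solving a linear system, and keep the
one whose maximum distance to $Q$ is smallest.
\end{proof}

Let $\alpha:=\min\{\epsilon,1\}/3$, so that $(1+\alpha)/(1-\alpha)\le1+\epsilon$.
Let $T$ be the least integer with $(1+\alpha^2/4)^{T-1}\ge\alpha^{-2}$. Using
Theorem~\ref{thm-aifp}, we build independent $(\alpha,\gamma)$-AIFP structures
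$S_0,\dots,S_T$, each with failure probability at most $\delta/(T+1)$. Each round
gets its own structure because its query depends on the earlier answers.

\begin{algorithm}[ht]
\caption{Query-AMEB$(B)$}\label{alg-ameb}
\textbf{Input:} A ball $B$ with center $o$.\\
\textbf{Output:} A ball, or NULL.
\begin{enumerate}
\item Let $p_0$ be the answer of $S_0$ to the query $(B,o)$. If it is NULL,
return NULL. Otherwise set $Q:=\{p_0\}$, $c:=p_0$ and $s:=0$.
\item For $t=1,\dots,T$, let $p_t$ be the answer of $S_t$ to the query $(B,c)$.
If $p_t$ is NULL or $\norm{p_t-c}\le(1+\alpha)s$, leave the loop. Otherwise add
$p_t$ to $Q$ and let $\ball(c,s)$ be the MEB of the new set $Q$.
\item Return $\ball(c,(1+\epsilon)s)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-ameb}]
The query put to $S_t$ depends only on $B$ and $S_0,\dots,S_{t-1}$, so it is
independent of $S_t$. Hence with probability at least $1-\delta$ all answers are
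correct, and we assume they are. If $p_0$ is NULL, then $P\cap B=\emptyset$ and
the output is correct.

Otherwise, consider the final values of $Q$, $c$ and $s$, and let
$P':=(P\cap B)\cup Q$. Then $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$ and
$\Rad(P')\ge s$, and the output ball contains $Q$. It remains to show that it
contains every $y\in P\cap B$. If such a $y$ exists, then no answer is NULL, and
there are two cases.

\medskip
\noindent\textbf{Case (1):} The loop is left in round $t$ because
$\norm{p_t-c}\le(1+\alpha)s$. Since $p_t$ is an AIFP of $c$,
\[
\norm{y-c}\le\frac{\norm{p_t-c}}{1-\alpha}
\le\frac{1+\alpha}{1-\alpha}\,s\le(1+\epsilon)s .
\]

\noindent\textbf{Case (2):} All $T$ rounds add a point. Let $D:=\norm{p_1-p_0}$.
The radius after the first round is $D/2$. By Lemma~\ref{lm-meb} and the choice
of $T$, the final radius is $s\ge D/(2\alpha)$. Since $p_1$ is an AIFP of $p_0$,
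we have $\norm{y-p_0}\le D/(1-\alpha)$. As $p_0\in Q$,
\[
\norm{y-c}\le\norm{y-p_0}+s\le\frac{2\alpha s}{1-\alpha}+s
=\frac{1+\alpha}{1-\alpha}\,s\le(1+\epsilon)s .
\]

\noindent\textbf{Complexity Analysis.}
There are $T+1=O_\epsilon(1)$ structures, each made of $O_\epsilon(L)$ trees, and
each is queried at most once. Since $|Q|\le T+1$, the MEB computations take
$O_\epsilon(d)$ time in total, with a constant that is exponential in $T$. The
bounds now follow from Theorem~\ref{thm-aifp}, with the exponent
$\rho(\alpha,\gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HX}
Z.~Huang and J.~Xu. In-range farthest point queries and related problem in high
dimensions. In \emph{ICALP}, LIPIcs 229, 75:1--75:21, 2022. arXiv:2206.07592.

\bibitem{DIIM}
M.~Datar, N.~Immorlica, P.~Indyk, and V.~S. Mirrokni. Locality-sensitive hashing
scheme based on $p$-stable distributions. In \emph{SoCG}, 2004.

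\bibitem{Ind03}
P.~Indyk. Better algorithms for high-dimensional proximity problems via
asymmetric embeddings. In \emph{SODA}, 2003.

\bibitem{PSSS}
R.~Pagh, F.~Silvestri, J.~Sivertsen, and M.~Skala. Approximate furthest neighbor
in high dimensions. In \emph{SISAP}, 2015.

\bibitem{HM}
M.~Hajiaghayi and M.~Monemizadeh. Finding the farthest in high dimensions:
Dynamic diameter and farthest-neighbor search. arXiv:2611.17050, 2026.

\bibitem{BKSSV}
P.~Brass, C.~Knauer, C.-S. Shin, M.~Smid, and I.~Vigan. Range-aggregate queries
for geometric extent problems. In \emph{CATS}, 2013.

\bibitem{BKS}
K.~Buchin, M.~J. Krallmann, and F.~Staals. Smallest enclosing disk queries using
farthest-point Voronoi diagrams. arXiv:2605.00743, 2026.

\bibitem{AEP}
E.~Anagnostopoulos, I.~Z. Emiris, and I.~Psarros. Randomized embeddings with
slack, and high-dimensional approximate nearest neighbor. arXiv:1412.1683, 2014.

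\bibitem{AEPS}
G.~Avarikioti, I.~Z. Emiris, I.~Psarros, and G.~Samaras. Practical linear-space
approximate near neighbors in high dimension. arXiv:1612.07405, 2016.

\bibitem{KP}
A.~Kalavas and I.~Psarros. Space-efficient approximate spherical range counting
in high dimensions. arXiv:2603.12106, 2026.

\bibitem{Ben}
J.~L. Bentley. Multidimensional binary search trees used for associative
searching. \emph{Communications of the ACM}, 18(9):509--517, 1975.

\bibitem{LW}
D.~T. Lee and C.~K. Wong. Worst-case analysis for region and partial region
searches in multidimensional binary search trees and balanced quad trees.
\emph{Acta Informatica}, 9:23--29, 1977.

\bibitem{Chan}
T.~M. Chan. Orthogonal range searching in moderate dimensions: k-d trees and
range trees strike back. In \emph{SoCG}, LIPIcs 77, 27:1--27:15, 2017.

\bibitem{DS}
S.~Dasgupta and K.~Sinha. Randomized partition trees for exact nearest neighbor
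search. arXiv:1302.1948, 2013.

\bibitem{Kle}
J.~M. Kleinberg. Two algorithms for nearest-neighbor search in high dimensions.
In \emph{STOC}, 1997.

\bibitem{Ind06}
P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data
stream computation. \emph{Journal of the ACM}, 53(3):307--323, 2006.

\bibitem{BHI}
M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets.
In \emph{STOC}, 2002.

\bibitem{BC}
M.~B\u{a}doiu and K.~L. Clarkson. Smaller core-sets for balls. In \emph{SODA},
2003.

\bibitem{Hoe}
W.~Hoeffding. Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\end{thebibliography}

\end{document}
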